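\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Mixing-independent bounds on the Z$'$ and an upper bound on the scalar
masses in the $\rm SU(6)_L\otimes U(1)_Y$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\rm SU(6)_L\otimes U(1)_Y$ model has three degenerate horizontal gauge
bosons, one of which mixes with the Z through an angle $\Theta$, and doubly
charged scalars which generate the muon mass. An analysis of
$\mu\to e\gamma$ gave $M_{Z'}>24$ TeV, $|\Theta|<4.2\times10^{-5}$ and scalar
masses above 200 TeV. We derive inequalities which prevent the family changing
amplitudes from being all small at once. Under the hypotheses of that analysis
they give $M_{Z'}>170$ TeV and $|\Theta|<2.8\times10^{-7}$ for every choice of
the unknown quark rotations. With arbitrary lepton mixing the limit is 75 TeV,
and with an arbitrary electroweak vacuum as well it is 25 TeV. We also show that
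the scalars cannot be heavy: if they produce the muon mass at one loop with
perturbative couplings, the lightest lies below 4.4 TeV. For the two-scalar
mixing used in the earlier analysis, this argument and the muon magnetic moment
leave no allowed mass.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we bound the horizontal gauge bosons and the exotic scalars of the
$\rm SU(6)_L\otimes U(1)_Y$ model~\cite{model}. The limits known to us are
$M_{Z'}>34$ TeV, obtained from $K_L\to\mu e$ for a particular choice of the
fermion rotations~\cite{gaitan}, and those of Cotti {\it et al.}~\cite{cotti},
\begin{equation}
 M_{Z'}>24~{\rm TeV},\qquad |\Theta|<4.2\times10^{-5},\qquad
 M_\chi>200~{\rm TeV},
 \label{old}
\end{equation}
obtained from ${\rm B}(\mu\to e\gamma)<4.9\times10^{-11}$ for one vacuum and
negligible lepton mixing. The present limit on $K_L\to\mu e$~\cite{e871} raises
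the first figure to about 73 TeV. The present limit
${\rm B}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg} turns eq.~(\ref{old}),
taken at face value, into
\begin{equation}
 M_{Z'}>102~{\rm TeV},\qquad |\Theta|<2.3\times10^{-6},\qquad
 M_\chi>850~{\rm TeV}.
 \label{rescaled}
\end{equation}
We take these rescaled figures as the ones to be improved.

Tree level processes with quarks are classic tests of horizontal
bosons~\cite{cahn}, and have been applied to SO(3)~\cite{so3}, SU(2)~\cite{darme}
and Sp(6)~\cite{sp6} models with other spectra and couplings. Their weakness is
that they depend on unmeasured rotations, which in a U(3) model can remove the
meson mixing bounds altogether~\cite{koide}. We show that this cannot happen
here. The idea of setting K against D mixing is due to Blum {\it et
al.}~\cite{blum}, who treated one current and two families. In our case there are
three families and three currents, which can cancel each other.

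Section~\ref{model} contains the couplings, a sum rule for the meson mixing
amplitudes, and the relation between the radiative muon mass and the Z mass. In
sections~\ref{inputs}--\ref{casec} we bound the gauge bosons, and in
sections~\ref{zmass} and~\ref{gm2} the scalars.

\section{The model}
\label{model}

\subsection{Group structure}

The left handed quarks form a ${\bf 6}$ of $\rm SU(6)_L$, the left handed leptons
a $\overline{\bf 6}$, and the ordinary right handed fermions are singlets. Below a
scale $M_1$ the group is $\rm SU(2)_L\otimes SU(2)_H\otimes U(1)_Y$. The bosons
$\Sigma_a$ of $\rm SU(2)_H$ couple to the three quark doublets through
\begin{equation}
 T^1=\frac1{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\quad
 T^2=\frac1{\sqrt2}\begin{pmatrix}0&-i&0\\i&0&-i\\0&i&0\end{pmatrix},\quad
 T^3=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},
\end{equation}
and to the lepton doublets through $-T^{a*}$. Their coupling constant is
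$g_H=\sqrt{3/8}\,g$~\cite{cotti}. We use $g_H=0.375$, which corresponds to the
value $g\simeq0.61$ near 100 TeV. The value of $g$ at the weak scale would raise
our mass limits by 6\%.

We denote each left handed mass eigenstate by a unit vector of the family space
$\mathbb C^3$, and write $T^a_{xy}=x^\dagger T^ay$. The orthonormal bases $(u,c,t)$
and $(d,s,b)$ are related by the Cabibbo--Kobayashi--Maskawa matrix $V$. Their
common orientation with respect to the $T^a$ has not been measured.

\subsection{Symmetry breaking}

$\rm SU(2)_H$ is broken at $M_2\ll M_1$ by a Higgs field $\phi_2$. The vacuum
expectation value (VEV) specified in Ref.~\cite{cotti} is the spin two state
$(|2,2\rangle+\sqrt2\,|2,-1\rangle)/\sqrt3$. A product of two generators $J_a$ does
not connect its two components, and one finds
${\rm Re}\langle J_aJ_b\rangle=2\delta_{ab}$. The three $\Sigma_a$ therefore have a
common mass $M_{Z'}$, as in Ref.~\cite{cotti}, and all three must be kept in a low
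energy amplitude. We define
\begin{equation}
 G=g_H^2/M_{Z'}^2 .
\end{equation}

The electroweak group is broken by $\phi_3=\overline{\bf 6}(1)$, whose Yukawa
coupling gives mass only to the top quark. The direction of its VEV in family space
is thus that of the top,
\begin{equation}
 \langle\phi_3^*\rangle=\frac{v}{\sqrt2}\,t,\qquad v=246~{\rm GeV}.
\end{equation}

\subsection{Mixing of $\rm Z^o$ with the horizontal bosons}

Let $g_Z=2M_Z/v$ and $n^a=T^a_{tt}$, so that $|{\bf n}|\le1$. The mass terms due to
$\phi_3$ are
\begin{equation}
 \frac{v^2}{2}\left|\left(\tfrac12g_Z{\rm Z^o}+g_H\Sigma_aT^a\right)t\right|^2
 =\frac12M_Z^2\left({\rm Z^o}+\frac{2g_H}{g_Z}\,n^a\Sigma_a\right)^2
 +{\rm O}(v^2\Sigma^2),
 \label{massterm}
\end{equation}
and the mixing angle is
\begin{equation}
 |\Theta|=\frac{2g_H}{g_Z}\,|{\bf n}|\,\frac{M_Z^2}{M_{Z'}^2}
 =(0.060~{\rm TeV}^2)\,|{\bf n}|\,G .
 \label{theta}
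\end{equation}
We take the last parenthesis of eq.~(\ref{massterm}) as a new field and integrate
out the massive bosons. Besides the standard neutral current interaction this gives
\begin{equation}
 {\cal L}=-\frac G2\sum_a\left(J^a-2n^aJ_Z\right)^2,
 \label{Leff}
\end{equation}
where $J^a$ are the horizontal currents and
$J_Z^\mu=\sum_f\bar f\gamma^\mu(I_3P_L-Q\sin^2\theta_w)f$ is family diagonal.

In the vacuum of Ref.~\cite{cotti} the $\rm Z^o$ mixes only with $\Sigma_1$, and
$\phi_3$ adds $g^2v^2/4$ to the squared mass of $\Sigma_3$. This means that
$n^2=n^3=0\ne n^1$ and $t^\dagger(T^3)^2t=2/3$. For the real VEV's used there it
follows, up to a gauge rotation, that
\begin{equation}
 t=(1,1,1)/\sqrt3,\qquad {\bf n}=(2\sqrt2/3,0,0).
 \label{vacuum}
\end{equation}
Eq.~(\ref{theta}) then reads $|\Theta|=0.95\,M_Z^2/M_{Z'}^2$, whereas
Ref.~\cite{cotti} has the coefficient $2\sqrt2$. With our coefficient the 102 TeV of
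eq.~(\ref{rescaled}) would be 59 TeV. We keep the larger figure for comparison.

\subsection{Family changing couplings and a sum rule}

The spin one representation has the invariant bilinear form
\begin{equation}
 S_{xy}=x_2y_2-x_1y_3-x_3y_1 ,
\end{equation}
whose matrix in any orthonormal basis is symmetric and unitary. In Cartesian
components $S_{xy}={\bf x}\cdot{\bf y}$ and
${\bf T}_{xy}=-i\,{\bf x}^*\times{\bf y}$. For orthonormal $x$ and $y$, Lagrange's
identity gives
\begin{equation}
 \sum_a(T^a_{xy})^2=-S_{xx}^*S_{yy},\qquad
 \sum_a|T^a_{xy}|^2=1-|S_{xy}|^2 .
 \label{lagrange}
\end{equation}
Hence the coefficient of $(\bar x_L\gamma^\mu y_L)^2$ in eq.~(\ref{Leff}) has modulus
\begin{equation}
 |C_{xy}|=\tfrac12G\,|S_{xx}S_{yy}| .
 \label{Cxy}
\end{equation}

Let $p=|S_{dd}|$, $q=|S_{ss}|$, $r=|S_{bb}|$ and $w=|S_{ds}|$. The K, $\rm B_d$ and
$\rm B_s$ mixing amplitudes are proportional to $pq$, $pr$ and $qr$. The
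normalization of the three rows of $S$ gives $2w^2=1+r^2-p^2-q^2$. An entry of a
unitary matrix has the same modulus as its cofactor, so
$r=|S_{dd}S_{ss}-S_{ds}^2|$ and
\begin{equation}
 |w^2-r|\le pq .
 \label{cofactor}
\end{equation}
Eliminating $w$ we get $(1-r)^2\le(p+q)^2$. This is the sum rule
\begin{equation}
 p+q+r\ge1,\qquad\hbox{whence}\qquad
 p(1-p)\le pq+pr,\qquad r(1-r)\le pr+qr .
 \label{sumrule}
\end{equation}

In the vacuum~(\ref{vacuum}) more can be said. The vectors $u$ and $c$ lie in the
plane spanned by $A=(1,0,-1)/\sqrt2$ and $B=(1,-2,1)/\sqrt6$. In the basis $(A,B)$
the matrix elements within this plane are
\begin{equation}
 T^1\to-\frac{\sqrt2}{3}(1-\sigma_3),\quad
 T^2\to-\sqrt{\frac23}\,\sigma_2,\quad
 T^3\to\frac{\sigma_1}{\sqrt3},\quad
 S\to{\rm diag}\left(1,\tfrac13\right).
 \label{plane}
\end{equation}
Moreover $T^2t=-iA/\sqrt3$ and $S_{tt}=-1/3$. For any unit vector $x$ of the plane
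it follows that
\begin{equation}
 |T^2_{xt}|\le1/\sqrt3,\qquad |S_{xt}|\le2\sqrt2/3 .
 \label{offplane}
\end{equation}
We describe such a vector by its Bloch vector $\hat x_k=x^\dagger\sigma_kx$. The
angle between two states, $\arccos|x^\dagger y|$, is half the angle between their
Bloch vectors and obeys the triangle inequality.

The numbers $e_k=u^\dagger\sigma_kc$ satisfy $\sum_ke_k^2=0$ and
$|e_k|^2=1-\hat u_k^2$. Eqs.~(\ref{lagrange}) and~(\ref{plane}) then give
\begin{equation}
 |S_{uu}S_{cc}|=\left|\tfrac29e_3^2+\tfrac23e_2^2+\tfrac13e_1^2\right|
 =\left|\tfrac49e_2^2+\tfrac19e_1^2\right|
 \ge\tfrac13-\tfrac49\,\hat u_2^2 .
 \label{tradeoff}
\end{equation}
Thus D mixing can be small only if the up quark has a large diagonal coupling to
$\Sigma_2$.

Finally, $S_{xx}$ vanishes on the two states $\nu_\pm=(\pm iA+\sqrt3B)/2$, which are
$60^\circ$ apart. If $x=\alpha A+\beta B$ makes angles $a_\pm$ with them, then
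$\sin a_\pm=|\sqrt3\alpha\mp i\beta|/2$, and
\begin{equation}
 |S_{xx}|=|\alpha^2+\beta^2/3|=\tfrac43\sin a_+\sin a_- .
 \label{null}
\end{equation}

\subsection{Radiative muon mass}

The loop which generates the $\tau$ mass involves a single combination of right
handed leptons, so it gives a mass matrix $m^{(0)}$ of rank one. In
Ref.~\cite{cotti} the muon mass comes from a further loop, of the type used in
Ref.~\cite{he}. It contains an ordinary lepton and the scalars
$\chi_1={\bf 21}(2)$ and $\chi_2={\bf 1}(4)$, which mix when the electroweak group
is broken.

Let $\varphi_0=\chi_2$, which has $I_3=0$. Let $\varphi_A$ be all the other scalars
of charge two with which it mixes. They have $Y\le2$, and hence $I_3\ge1$. In
two-component notation the couplings in the loop are
\begin{equation}
 -{\cal L}=\tfrac12\sum_Ah^A_{ij}\,e_ie_j\,\varphi_A
 +\tfrac12k_{ij}\,e^c_ie^c_j\,\varphi_0^*+{\rm h.c.}
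\end{equation}
We call $k$ the operator norm of $k_{ij}$, and $h$ the largest operator norm of
$\sum_Ac_Ah^A$ with $\sum_A|c_A|^2=1$. The scalar mass matrix ${\cal M}^2$ is an
arbitrary positive matrix, and $m^2$ is its lowest eigenvalue. At Euclidean squared
momentum $\xi$ we put
\begin{equation}
 R(\xi)=(\xi+{\cal M}^2)^{-1},\quad
 \rho(\xi)=\Big(\sum_A|R_{A0}|^2\Big)^{1/2},\quad
 X=\int_0^\infty\!\rho\,d\xi,\quad
 I=\int_0^\infty\!\xi^2\rho^2\,d\xi .
\end{equation}
Up to an overall sign, the loop contributes
\begin{equation}
 \delta m_{ij}=\frac1{16\pi^2}\sum_{A,l}h^A_{il}\,k_{lj}
 \int_0^\infty\!d\xi\,\frac{\xi\,m_l}{\xi+m_l^2}\,R_{A0}(\xi),
 \label{dm}
\end{equation}
so that $\|\delta m\|\le hk\,m_\tau X/16\pi^2$. Since $m^{(0)}$ has rank one, the
second singular value of $m^{(0)}+\delta m$ is at most $\|\delta m\|$. The observed
muon mass therefore requires
\begin{equation}
 X\ge\frac{16\pi^2m_\mu}{hk\,m_\tau}=\frac{9.39}{hk}.
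 \label{Xmin}
\end{equation}

The same mixing contributes to the Z mass. In a constant Euclidean field $Z_\mu$
with coupling matrix ${\cal Q}=g_Z(I_3-2\sin^2\theta_w)$, the one loop potential is
$\int_P{\rm Tr}\ln[(P+{\cal Q}Z)^2+{\cal M}^2]$, where
$\int_P=\int d^DP/(2\pi)^D$. Its quadratic term is
\begin{equation}
 Z^2\!\int_P\left[{\rm Tr}\,{\cal Q}^2R
 -\frac{2P^2}{D}{\rm Tr}\,{\cal Q}R{\cal Q}R\right]
 =Z^2\!\int_P\frac{P^2}{D}\,{\rm Tr}\,[{\cal Q},R]^\dagger[{\cal Q},R],
\end{equation}
where we have used $\int_PR=(2/D)\int_PP^2R^2$. This is the scalar contribution
familiar from the $\rho$ parameter~\cite{grimus}, in a form which is finite and
positive. It equals $\frac12\Delta M_Z^2Z^2$. The entries $A0$ and $0A$ of the
commutator contribute at least $2g_Z^2\rho^2$ to the trace, and therefore
\begin{equation}
 \epsilon\equiv\frac{\Delta M_Z^2}{M_Z^2}\ge\frac{I}{4\pi^2v^2}.
 \label{eps}
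\end{equation}

\section{Constraints}

We consider three cases, in order of increasing generality:
\begin{quote}
(a) The vacuum is that of eq.~(\ref{vacuum}) and the mixing of the charged leptons
is neglected. These are the hypotheses behind the limits on $M_{Z'}$ and $\Theta$
in eq.~(\ref{old}).

(b) The vacuum is the same and the lepton mixing is arbitrary.

(c) Both the direction of $\langle\phi_3\rangle$ and the mixing among the ordinary
leptons are arbitrary.
\end{quote}
In each case the quark rotations are arbitrary, subject to the measured $V$ and to
the direction of $t$. We work at tree level with eq.~(\ref{Leff}). As is usual, we
neglect the bosons of mass $M_1$, do not allow for cancellations against scalar
exchange, and impose each experimental limit at its quoted confidence level. We
omit the running of the operators above 1 TeV, which we estimate to change the mass
limits by about 5\%.

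\subsection{Neutral meson mixing}
\label{inputs}

We use the 95\% C.L. limits of the UTfit analysis on the coefficients of
$(\bar x_L\gamma^\mu y_L)^2$, as listed in Table 2 of Ref.~\cite{gherardi}. Combining
real and imaginary parts and rounding upwards, they are
\begin{equation}
 \left(|C_{ds}|,\,|C_{uc}|,\,|C_{db}|,\,|C_{sb}|\right)
 <(8.1,\;3.6,\;9.2,\;202)\times10^{-7}~{\rm TeV}^{-2}.
 \label{limits}
\end{equation}
We also take~\cite{pdg} $|V_{ud}|=0.9744$, $|V_{cs}|=0.9735$,
$|V_{us}|\simeq|V_{cd}|=0.225$, $|V_{ub}|<0.004$, $|V_{td}|<0.009$ and
$|V_{cb}|\le(1-|V_{tb}|^2)^{1/2}<0.043$. We may then write
\begin{equation}
 d=\sqrt{1-|\delta|^2}\;d'+\delta\,t,\qquad|\delta|<0.009,
 \label{dprime}
\end{equation}
where the unit vector $d'$ lies in the plane of $u$ and $c$. The angle between $d'$
and $u$ is between $12.9^\circ$ and $13.1^\circ$. In what follows $G$ is in
${\rm TeV}^{-2}$.

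\subsection{Constraints from $\mu$--$e$ conversion and D mixing}

An interaction $-\frac12\sum_qc_q(\bar e_L\gamma^\mu\mu_L)(\bar q\gamma_\mu q)$
produces coherent conversion in a nucleus at the rate~\cite{kitano}
\begin{equation}
 \omega=m_\mu^5\left|(2c_u+c_d)V^{(p)}+(c_u+2c_d)V^{(n)}\right|^2 .
\end{equation}
For gold we use $V^{(p)}=0.0859$ and $V^{(n)}=0.108$, the smaller of the two sets in
Ref.~\cite{kitano}. In case (a) the $e\mu$ element of the lepton current is
$-(1,i,0)/\sqrt2$, and eq.~(\ref{Leff}) gives
\begin{subequations}
\begin{eqnarray}
 \omega&=&\tfrac12m_\mu^5G^2\left(W_1^2+W_2^2\right),\\
 W_a&=&0.2798\,T^a_{uu}+0.3019\,T^a_{dd}
 +\left[V^{(n)}-(1-4\sin^2\theta_w)V^{(p)}\right]n^a .
\end{eqnarray}
\end{subequations}
The $W_a$ are real, so the exchange of $\Sigma_2$ does not interfere with that of
$\Sigma_1$ or of the Z. The limit $\omega/\omega_{\rm capt}<7\times10^{-13}$
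\cite{sindrum}, with $\omega_{\rm capt}=13.07\times10^6~{\rm s}^{-1}$, implies
\begin{equation}
 G\,|W_2|<9.6\times10^{-7}.
 \label{conv}
\end{equation}

Suppose that $G\ge4.8\times10^{-6}$. Eqs.~(\ref{Cxy}) and~(\ref{limits}) give
$|S_{uu}S_{cc}|<0.15$, and eq.~(\ref{tradeoff}) then gives
$|\hat u_2|>0.642>\sin39.9^\circ$. The Bloch vectors of $u$ and $d'$ are at most
$26.2^\circ$ apart. Hence $\hat d'_2$ has the sign of $\hat u_2$, and
$|\hat d'_2|>\sin13.7^\circ>0.236$. By eqs.~(\ref{plane}), (\ref{offplane})
and~(\ref{dprime}), $T^2_{uu}$ and $T^2_{dd}$ have the same sign, and
\begin{equation}
 |T^2_{uu}|>0.524,\qquad
 |T^2_{dd}|>0.236\sqrt{\tfrac23}\,(1-|\delta|^2)-\frac{2|\delta|}{\sqrt3}>0.182 .
\end{equation}
Since the second component of ${\bf n}$ vanishes, $|W_2|>0.201$. Then
$G|W_2|>9.6\times10^{-7}$, in contradiction with eq.~(\ref{conv}). In case (a),
therefore,
\begin{equation}
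 G<4.8\times10^{-6},\qquad M_{Z'}>170~{\rm TeV},\qquad
 |\Theta|<2.8\times10^{-7}.
 \label{resa}
\end{equation}

Little is lost in these estimates. For $\hat u=(0,\sin39^\circ,\cos39^\circ)$ and
$\hat d'=(0,\sin13^\circ,\cos13^\circ)$ one finds $|S_{uu}S_{cc}|=0.157$ and
$(W_1^2+W_2^2)^{1/2}\simeq0.21$. The two limits used are then satisfied at
$G=4.4\times10^{-6}$, so they cannot raise the mass bound by more than 5\%.

\subsection{Constraints from K, D and $\rm B_d$ mixing}

In case (b) we use no information on leptons. Suppose that $G\ge2.5\times10^{-5}$.
Eqs.~(\ref{Cxy}), (\ref{sumrule}) and~(\ref{limits}) give
\begin{equation}
 |S_{uu}S_{cc}|<0.0288,\qquad pr<0.0736,\qquad p(1-p)<0.1384 .
 \label{hypb}
\end{equation}
The component of $b$ orthogonal to $t$ has norm less than 0.043. By
eq.~(\ref{offplane}),
\begin{equation}
 r>\tfrac13(1-0.043^2)-\tfrac{4\sqrt2}{3}(0.043)-0.043^2>0.24 .
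\end{equation}
Thus $p<0.31$, and the last inequality in~(\ref{hypb}) sharpens this to
\begin{equation}
 p<0.166 .
 \label{pmax}
\end{equation}

We now show that D mixing requires a larger $p$. Let $\beta_\pm\le90^\circ$ be the
angles between $\hat u$ and the two axes through $\hat\nu_\pm$. These axes meet at
$60^\circ$, so $\beta_++\beta_-\ge60^\circ$. Eq.~(\ref{null}), applied to $u$ and to
$c$, gives
\begin{equation}
 \sin\beta_+\sin\beta_-=\tfrac94|S_{uu}S_{cc}|<0.0648 .
\end{equation}
The smaller angle $\beta$ is therefore below $30^\circ$. It satisfies
$\sin\beta\,\sin(60^\circ-\beta)<0.0648$, and since this function increases up to
$30^\circ$, $\beta<4.6^\circ$. So either $u$ or $c$ lies within $2.3^\circ$ of one of
the null states, say $\nu_+$.

If it is $u$, the angles between $d'$ and $\nu_\pm$ obey
$10.6^\circ\le a_+\le15.4^\circ$ and $a_-\ge60^\circ-a_+$. If it is $c$, they obey
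$a_+\ge74.6^\circ$ and $a_-\ge14.6^\circ$. By eq.~(\ref{null}), $|S_{d'd'}|$ is at
least
\begin{equation}
 \tfrac43\sin10.6^\circ\sin49.4^\circ>0.186\qquad\hbox{or}\qquad
 \tfrac43\sin74.6^\circ\sin14.6^\circ>0.32,
\end{equation}
respectively. In both cases eqs.~(\ref{offplane}) and~(\ref{dprime}) give
\begin{equation}
 p>0.186\,(1-|\delta|^2)-\tfrac{4\sqrt2}{3}|\delta|-\tfrac13|\delta|^2>0.168,
\end{equation}
which contradicts eq.~(\ref{pmax}). In case (b), therefore,
\begin{equation}
 G<2.5\times10^{-5},\qquad M_{Z'}>75~{\rm TeV},\qquad
 |\Theta|<1.5\times10^{-6}.
 \label{resb}
\end{equation}

\subsection{Constraints from $K^+\to\pi^+\nu\bar\nu$}
\label{casec}

In case (c) we add a decay in which the lepton families are summed over. For an
interaction
$-N_{ij}(\bar s_L\gamma^\mu d_L)(\bar\nu_{iL}\gamma_\mu\nu_{jL})$ one has~\cite{buras}
\begin{equation}
 {\rm B}(K^+\to\pi^+\nu\bar\nu)=\frac{\kappa_+}{3N_0^2}\,{\rm Tr}\,N^\dagger N,
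 \qquad N_0=\frac{\sqrt2\,G_F\alpha}{\pi\sin^2\theta_w}\,(0.225)^5,
\end{equation}
with $\kappa_+=5.17\times10^{-11}$ and $N_0=1.025\times10^{-4}~{\rm TeV}^{-2}$. The
measured value is $(9.6^{+1.9}_{-1.8})\times10^{-11}$~\cite{na62}. We impose
${\rm B}<1.4\times10^{-10}$, that is,
$({\rm Tr}\,N^\dagger N)^{1/2}<2.93\times10^{-4}~{\rm TeV}^{-2}$.

This norm can only decrease if we keep the traceless part of $N$. Doing so removes
the term $J_Z$ of eq.~(\ref{Leff}). It also removes the standard amplitude, except
for the dependence of the charm loop on $m_\tau$. That remainder,
$X_c^e-X_c^\tau<4\times10^{-4}$ in the usual notation~\cite{buchalla}, has norm less
than $0.13\times10^{-4}~{\rm TeV}^{-2}$. The horizontal term is
$-G\sum_aT^a_{sd}T^{a*}$. By ${\rm Tr}\,T^aT^b=2\delta^{ab}$ and
eq.~(\ref{lagrange}), its norm is $G\sqrt{2(1-w^2)}$ in any lepton basis. Hence
\begin{equation}
 G\sqrt{1-w^2}<2.17\times10^{-4}.
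 \label{knn}
\end{equation}

Suppose that $G\ge2.25\times10^{-4}$. Then eq.~(\ref{knn}) requires $w>0.25$, while
eq.~(\ref{limits}) gives
\begin{equation}
 pq<0.0072,\qquad pr<0.0082,\qquad qr<0.1796,\qquad|S_{uu}S_{cc}|<0.0032 .
 \label{hypc}
\end{equation}
By the sum rule, either $p<0.016$ or $p>0.984$. The second possibility violates
$p^2+w^2\le1$. Expanding $u$ and $c$ in the basis $(d,s,b)$, with $p<0.016$, we get
\begin{subequations}
\begin{eqnarray}
 |S_{uu}|&\ge&2|V_{ud}V_{us}|\,w-p-|V_{us}|^2-2|V_{ub}|-|V_{ub}|^2
 >0.43\,w-0.077,\\
 |S_{cc}|&\ge&\left||V_{cs}|^2q-2|V_{cd}V_{cs}|\,w\right|
 -|V_{cd}|^2p-2|V_{cb}|-|V_{cb}|^2 .
\end{eqnarray}
\end{subequations}
The last three terms add up to less than 0.09 in modulus. The sum rule also leaves
two ranges for $r$.

If $r<0.251$, eqs.~(\ref{sumrule}) and~(\ref{cofactor}) give $q>0.733$ and $w<0.509$.
Then $|S_{uu}|>0.03$ and $|S_{cc}|>0.36$.

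If $r>0.749$, eqs.~(\ref{hypc}) and~(\ref{cofactor}) give $q<0.240$ and $w>0.861$.
Then $|S_{uu}|>0.29$ and $|S_{cc}|>0.05$.

In both ranges $|S_{uu}S_{cc}|>0.01$, which contradicts eq.~(\ref{hypc}). In case
(c), therefore,
\begin{equation}
 G<2.25\times10^{-4},\qquad M_{Z'}>25~{\rm TeV},\qquad
 |\Theta|<1.4\times10^{-5}.
 \label{resc}
\end{equation}

\subsection{Constraints on the scalars from the Z mass}
\label{zmass}

Eq.~(\ref{Xmin}) demands a large scalar mixing and eq.~(\ref{eps}) limits it. Since
$0\le R\le1/m^2$, the matrix $R-1/(2m^2)$ has norm at most $1/(2m^2)$. It has the
same off diagonal entries as $R$, so $\rho\le1/(2m^2)$. We use this bound for
$\xi<\xi_0$ and the Cauchy--Schwarz inequality for $\xi>\xi_0$. With
$\xi_0=(m^4I)^{1/3}$,
\begin{equation}
 X\le\frac{\xi_0}{2m^2}+\sqrt{\frac I{\xi_0}}
 =\frac32\left(\frac I{m^2}\right)^{1/3}.
\end{equation}
Eqs.~(\ref{Xmin}) and~(\ref{eps}) now give, for any number of scalars, any spectrum
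and any lepton mixing,
\begin{equation}
 m\le2\pi v\sqrt{\frac{27\epsilon}{8}}\left(\frac{hk}{9.39}\right)^{3/2}
 \simeq4.4~{\rm TeV}\;\sqrt\epsilon\left(\frac{hk}{4\pi}\right)^{3/2}.
 \label{upper}
\end{equation}

By perturbative we mean $h,k\le\sqrt{4\pi}$ and $\epsilon\le1$. The last condition
only says that this loop does not supply more than the whole observed $M_Z^2$, to
which the VEV's and the other scalar loops add positive terms. The lightest scalar
is then below 4.4 TeV. To have all the scalars above 200 TeV one would need
$\epsilon>2000$, even for $hk=4\pi$.

In Ref.~\cite{cotti}, $\chi_2$ mixes with a single component of $\chi_1$, through an
angle $\alpha$. Write the two eigenvalues as $M_\pm^2=\bar M^2e^{\pm\ell}$. Then
$\rho=|\sin\alpha\cos\alpha|\,[(\xi+M_-^2)^{-1}-(\xi+M_+^2)^{-1}]$, and
\begin{equation}
 X=2\ell\,|\sin\alpha\cos\alpha|,\qquad
 I=\bar M^2\sin^2\!\alpha\cos^2\!\alpha\;\frac{\sinh2\ell-2\ell}{\sinh\ell}.
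\end{equation}
The inequality $\sinh2\ell-2\ell\ge\frac43\ell^2\sinh\ell$ holds term by term in the
Taylor series, because $2^{2j+1}\ge\frac43(2j)(2j+1)$ for $j\ge1$. Hence
$I\ge\bar M^2X^2/3$, and
\begin{equation}
 \bar M=\sqrt{M_+M_-}\le3.6~{\rm TeV}\;\sqrt\epsilon\;\frac{hk}{4\pi}.
 \label{upper2}
\end{equation}

\subsection{Constraints from the muon magnetic moment}
\label{gm2}

Eq.~(\ref{upper2}) already conflicts with the scalar limit in eq.~(\ref{old}). That
limit, however, assumes $M_+\sim M_-$ and an off diagonal mass term of order $m_\mu$,
and could be avoided by aligning the couplings. A radiative mass also produces a
diagonal magnetic moment~\cite{borzumati}, which alignment does not remove.

We keep the two scalars and the internal $\tau$, with $M_\pm\gg m_\tau$. We take
$|\delta m_{\tau\tau}|\le m_\tau/2$, since the mechanism supposes that the $\tau$
mass comes from $m^{(0)}$. In the mass basis both $\delta m$ and
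$m^{(0)}={\rm diag}(m_e,m_\mu,m_\tau)-\delta m$ have rank one. The vanishing of their
$\mu\tau$ minors gives
\begin{equation}
 \frac{\delta m_{\mu\mu}}{m_\mu}+\frac{\delta m_{\tau\tau}}{m_\tau}=1,
 \qquad\hbox{so that}\qquad{\rm Re}\,\delta m_{\mu\mu}\ge\frac{m_\mu}2 .
 \label{minor}
\end{equation}

Let $\Delta_\pm=xm_\tau^2+(1-x)M_\pm^2$. For an internal fermion of charge $Q_F=1$
and a scalar of charge $Q_S=-2$, the mass term and the part of the magnetic moment
proportional to $m_\tau$ are~\cite{leveille}
\begin{subequations}
\begin{eqnarray}
 \delta m_{\mu\mu}&=&K\int_0^1\!dx\,\ln\frac{\Delta_+}{\Delta_-},\\
 \Delta a_\mu&=&2m_\mu\,{\rm Re}K\int_0^1\!dx\,\left[Q_Fx^2-Q_Sx(1-x)\right]
 \left(\frac1{\Delta_-}-\frac1{\Delta_+}\right),
\end{eqnarray}
\end{subequations}
with the same constant $K$. We drop the terms without $m_\tau$, in which the large
logarithm below is replaced by a number of order $h^2/24\pi^2$ or $k^2/24\pi^2$.
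With $L_\pm=\ln(M_\pm^2/m_\tau^2)$, the first integral is $L_+-L_-$, and
$\int_0^1dx\,x(2-x)/\Delta_\pm=(L_\pm-\frac12)/M_\pm^2$. Therefore
\begin{equation}
 \Delta a_\mu=\frac{2m_\mu\,{\rm Re}\,\delta m_{\mu\mu}}{m_\tau^2\,(L_+-L_-)}
 \int_{L_-}^{L_+}\!dL\,\left(L-\tfrac32\right)e^{-L}
 \;\ge\;\frac{m_\mu^2}{\bar M^2}\left(\ln\frac{\bar M^2}{m_\tau^2}-\frac32\right).
\end{equation}
The last step uses eq.~(\ref{minor}) and the convexity of the integrand for $L>7/2$.

The difference between experiment and the Standard Model is
$38(63)\times10^{-11}$~\cite{wp25}. At two standard deviations
$|\Delta a_\mu|<1.7\times10^{-9}$, and so
\begin{equation}
 \bar M>10~{\rm TeV}.
 \label{lower}
\end{equation}
Eqs.~(\ref{upper2}) and~(\ref{lower}) have no common perturbative solution.

\section{Conclusions}

We have obtained limits on the $\rm SU(6)_L\otimes U(1)_Y$ model which do not depend
on a choice of the quark rotations. We find that:

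i) Under the hypotheses of Ref.~\cite{cotti}, $M_{Z'}>170$ TeV and
$|\Theta|<2.8\times10^{-7}$. These limits improve eq.~(\ref{old}) by factors of 7 and
150, and its rescaling to present data, eq.~(\ref{rescaled}), by factors of 1.7
and 8.

ii) With arbitrary lepton mixing, $M_{Z'}>75$ TeV and $|\Theta|<1.5\times10^{-6}$. If
the electroweak vacuum is also arbitrary, $M_{Z'}>25$ TeV and
$|\Theta|<1.4\times10^{-5}$. In these two cases the earlier arguments give no limit,
because the $e\mu$ current vanishes when $|S_{e\mu}|=1$.

iii) The scalars which generate the muon mass do not decouple. In the perturbative
domain the lightest is below 4.4 TeV, so the region above 200 TeV left open in
Ref.~\cite{cotti} is closed. With the two-scalar mixing of that reference no mass is
allowed.

The last result concerns the one loop mechanism. It does not exclude several mixed
scalars with the lightest below 4.4 TeV and cancellations in the dipole moments, nor
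a different origin of the muon mass. The limits i) and ii) do not depend on that
origin.

\begin{thebibliography}{99}
\bibitem{model} A. Hern\'andez, W. A. Ponce and A. Zepeda, Z. Phys. C {\bf 55}, 423
(1992).
\bibitem{gaitan} R. Gait\'an-Lozano, A. Hern\'andez-Galeana, S. A. Tom\'as,
W. A. Ponce and A. Zepeda, hep-ph/9502220.
\bibitem{cotti} U. Cotti, R. Gait\'an, A. Hern\'andez-Galeana, W. A. Ponce and
A. Zepeda, hep-ph/9806201.
\bibitem{e871} D. Ambrose {\it et al.}, Phys. Rev. Lett. {\bf 81}, 5734 (1998).
\bibitem{meg} MEG II Collaboration, arXiv:2504.15711.
\bibitem{cahn} R. N. Cahn and H. Harari, Nucl. Phys. B {\bf 176}, 135 (1980).
\bibitem{so3} {\it The mass difference of $F$--$\bar F$ with SO(3) family gauge
symmetry}, arXiv:1201.0054.
\bibitem{darme} L. Darm\'e, A. Deandrea and F. Mahmoudi, arXiv:2307.09595.
\bibitem{sp6} A. Gosnay and D. J. Miller, arXiv:2603.27359.
\bibitem{koide} Y. Koide, Y. Sumino and M. Yamanaka, arXiv:1007.4739; see also
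Y. Koide, arXiv:1311.5320.
\bibitem{blum} K. Blum, Y. Grossman, Y. Nir and G. Perez, arXiv:0903.2118.
\bibitem{he} X.-G. He, R. R. Volkas and D.-D. Wu, Phys. Rev. D {\bf 41}, 1630 (1990).
\bibitem{grimus} W. Grimus, L. Lavoura, O. M. Ogreid and P. Osland, arXiv:0711.4022.
For an upper bound on the scale of fermion mass generation from a different
argument, see T. Appelquist and M. S. Chanowitz, Phys. Rev. Lett. {\bf 59}, 2405
(1987).
\bibitem{gherardi} V. Gherardi, D. Marzocca and E. Venturini, arXiv:2008.09548. For
the method see M. Bona {\it et al.} (UTfit), arXiv:0707.0636.
\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110},
030001 (2024).
\bibitem{kitano} R. Kitano, M. Koike and Y. Okada, hep-ph/0203110, eq.~(14), Table 2
and Appendix B.
\bibitem{sindrum} W. Bertl {\it et al.} (SINDRUM II), Eur. Phys. J. C {\bf 47}, 337
(2006).
\bibitem{buras} A. J. Buras, D. Buttazzo, J. Girrbach-Noe and R. Knegjens,
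arXiv:1503.02693; F. Mescia and C. Smith, arXiv:0705.2025.
\bibitem{na62} NA62 Collaboration, arXiv:2607.16413.
\bibitem{buchalla} G. Buchalla and A. J. Buras, Nucl. Phys. B {\bf 548}, 309 (1999).
\bibitem{borzumati} F. Borzumati, G. R. Farrar, N. Polonsky and S. Thomas, Nucl. Phys.
B {\bf 555}, 53 (1999); A. Czarnecki and W. J. Marciano, Phys. Rev. D {\bf 64},
013014 (2001).
\bibitem{leveille} J. P. Leveille, Nucl. Phys. B {\bf 137}, 63 (1978). For mixed
doubly charged scalars see also N. Chakrabarty {\it et al.}, arXiv:1807.08167.
\bibitem{wp25} R. Aliberti {\it et al.}, arXiv:2505.21476.
\end{thebibliography}

\end{document}
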